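\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\TT}{\mathcal{T}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\tT}{\mathsf{T}}
\newcommand{\oT}{\overline{\mathsf{T}}}
\newcommand{\oF}{\overline{\mathsf{F}}}
\newcommand{\tW}{\mathsf{W}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\thick}{\operatorname{\mathsf{thick}}}
\newcommand{\Fac}{\operatorname{\mathsf{Fac}}}
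\newcommand{\pr}{\operatorname{\mathsf{pr}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\silt}{\operatorname{silt}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\coker}{\operatorname{coker}}
\renewcommand{\mod}{\operatorname{mod}}

\numberwithin{equation}{section}

\begin{document}

\title{A rank two criterion for silting-connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Silting mutation need not be transitive, and a presilting complex need not have a complement.
We prove that either failure can be detected on two summands:
if any two indecomposable summands of each iterated mutation of a finite dimensional algebra
have a $\tau$-tilting finite endomorphism algebra,
then the algebra is strongly silting-connected and all its presilting complexes are partial silting.
This condition holds exactly when no endomorphism algebra of a silting complex
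has infinitely many bricks of one dimension.
In particular, a symmetric algebra without continuous families of stable bricks is tilting-connected.
\end{abstract}
\maketitle


\section{Introduction}

Tilting complexes govern derived equivalences of algebras,
and mutation is the basic way of producing them.
It underlies Okuyama's approach to Brou\'e's conjecture, for instance.
Aihara and Iyama \cite{AI} showed that mutation is always possible in the larger class of silting complexes,
which for a symmetric algebra are just the tilting complexes.
One would like to know when this procedure finds everything.
An algebra is called \emph{silting-connected} (\emph{tilting-connected}, if it is symmetric)
when any two basic silting complexes are linked by iterated irreducible mutation.
It is \emph{strongly} so when, for $T\geq U$, left mutations suffice to pass from $T$ to $U$.

\begin{question}\cite[Questions 1.1 and 3.2]{A1}\label{Q1}
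Which algebras, and in particular which symmetric algebras, are silting-connected?
\end{question}

A companion problem asks for an analogue of Bongartz's lemma.

\begin{question}\cite[Questions 1.4 and 2.14]{A1}\label{Q2}
When is every presilting complex a direct summand of a silting complex?
\end{question}

Both properties hold for representation-finite symmetric algebras \cite{A1,AH}.
Both fail in general: see \cite{A2} for the first, and \cite{LZ,JSW,CT} for the second.
The standard sufficient condition for them is \emph{silting-discreteness} \cite{A1,AM}.
By \cite[Theorem 2.4]{AM}, it amounts to the $\tau$-tilting finiteness of $\End(T)$
for all iterated mutations $T$ of the algebra.
This is a condition on all the summands of $T$ at once.
Our main result says that it is enough to look at two of them at a time.

\begin{theorem}\label{main}
Let $A$ be a finite dimensional algebra over an algebraically closed field.
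Suppose that $\End(X\oplus Y)$ is $\tau$-tilting finite
whenever $X$ and $Y$ are indecomposable summands of one silting complex
obtained from $A$ by iterated irreducible mutation. Then:
\begin{enumerate}[{\rm (1)}]
\item $\K^{\rm b}(\proj A)$ is strongly silting-connected;
\item every presilting complex is a direct summand of a silting complex;
\item the basic silting complexes form a lattice.
\end{enumerate}
\end{theorem}

We call such an algebra \emph{$2$-finite}.
The name is taken from Fomin and Zelevinsky \cite{FZ},
who characterized cluster algebras of finite type by a condition on pairs of vertices throughout the mutation class.
Their proof goes through the Dynkin classification; ours uses no classification.
The hypothesis also has a description in which mutation does not occur.

\begin{theorem}\label{main2}
For $A$ a finite dimensional algebra over an algebraically closed field, the following are equivalent:
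\begin{enumerate}[{\rm (1)}]
\item $A$ is $2$-finite;
\item for each silting complex $T$, the algebra $\End(T)$ has only finitely many bricks of each dimension;
\item $\thick U$ is strongly silting-connected for each presilting complex $U$.
\end{enumerate}
\end{theorem}

Thus every counterexample to connectedness or to Bongartz's lemma carries a continuous family of bricks,
and such a family can be found on two summands after finitely many mutations.
For symmetric algebras we deduce a criterion inside the module category.
It contains the theorems of Aihara and of Abe--Hoshino on the representation-finite case.

\begin{corollary}\label{main3}
Let $A$ be a symmetric algebra over an algebraically closed field $k$.
Suppose that there is no infinite family of $A$-modules $X_i$ of bounded dimension
with $\underline{\End}_A(X_i)=k$ and $\underline{\Hom}_A(X_i,X_j)=0$ for $i\neq j$.
Then $A$ is strongly tilting-connected, and each pretilting complex over $A$ is partial tilting.
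\end{corollary}

We should say what is not proved here.
A silting-connected algebra need not be $2$-finite, so Question \ref{Q1} is answered completely
only in the hereditary strong form of Theorem \ref{main2}(3).
Also, silting-discrete algebras are $2$-finite, but we do not prove the converse.
By our results it would follow from Demonet's conjecture or from the second brick-Brauer--Thrall conjecture,
both of which are open (see \cite{As2,MP1}).
Theorem \ref{main} gives the main consequences of silting-discreteness without these conjectures.

The plan of the paper is the following.

Section \ref{prelim} collects what we need on two-term complexes and stability,
and describes the presilting objects whose classes lie in a given plane (Lemma \ref{plane}).

Section \ref{transitivity} derives transitivity and Bongartz's lemma
from two conditions on endomorphism algebras (Theorem \ref{criterion}).
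We shorten complexes by means of torsion classes, as was done in \cite[Section 5]{A1}; compare also \cite{AM,HW}.

Section \ref{ranktwo} is the core of the paper.
There we verify the two conditions in the $2$-finite case (Theorem \ref{induction}).
The idea is that the wall of a brick is a piece of the silting theory of a thick subcategory of smaller rank.
This allows a double induction, on the rank and on the dimension of the brick.

Section \ref{applications} completes the proofs of the results above, treats symmetric algebras and gives examples.

\medskip
{\bf Notation.}
The field $k$ is algebraically closed and $D=\Hom_k(-,k)$.
Algebras are finite dimensional and basic, and modules are finite dimensional right modules.
A \emph{brick} is a module with endomorphism algebra $k$.
Objects are counted up to isomorphism, and $|X|$ is the number of non-isomorphic indecomposable summands of $X$.
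We write $\add X$ and $\thick X$ for the additive and the thick closure of $X$.
For a module $Y$, the category $\Fac Y$ consists of the factor modules of modules in $\add Y$,
and ${}^\perp Y$ is the torsion class of all $X$ with $\Hom(X,Y)=0$.


\section{Silting objects and two-term complexes}\label{prelim}

\subsection{Preliminaries}

Our induction leaves the class of categories $\K^{\rm b}(\proj A)$, so we work more generally.

\begin{assumption}\label{assumption}
$\TT$ is a $k$-linear, Hom-finite, Krull--Schmidt, algebraic triangulated category which has a silting object.
\end{assumption}

We write $X\geq Y$ if $\Hom(X,Y[i])=0$ for all $i>0$.
An object $T$ is \emph{presilting} if $T\geq T$, and \emph{silting} if moreover $\thick T=\TT$.
Summands of silting objects are \emph{partial silting}.
Assumption \ref{assumption} passes to $\TT^{\rm op}$, and to $\thick V$ for $V$ presilting.

Let $\silt\TT$ be the set of basic silting objects.
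If $T=X\oplus M\in\silt\TT$ with $X$ indecomposable,
the \emph{irreducible left mutation} of $T$ at $X$ replaces $X$ by the cone of its minimal left $\add M$-approximation.
Right mutation is the dual, and inverse, operation.
A \emph{component} of $\silt\TT$ is a class under iterated irreducible mutation.
We say that $U$ is \emph{left-connected} to $T$ if it arises from $T$ by iterated irreducible left mutation.
If this holds whenever $T\geq U$ in $\silt\TT$, then $\TT$ is \emph{strongly silting-connected}.

\begin{proposition}\label{basic}
{\rm (\cite[Section 2]{AI}, \cite[Theorem 3.5]{A1})}
Let $T\in\silt\TT$.
\begin{enumerate}[{\rm (1)}]
\item For all $X,Y$ we have $\Hom(X,Y[i])=0$ for $i\gg0$.
The indecomposable summands of $T$ give a basis of $K_0(\TT)$.
\item If $T\geq Z$, there are triangles $Z_{i+1}\to T_i\to Z_i\to Z_{i+1}[1]$ for $0\leq i\leq\ell$,
with $Z_0=Z$, $Z_{\ell+1}=0$, $T_i\in\add T$ and $T\geq Z_i$, whose first morphisms lie in the radical.
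Dually, if $Z\geq T$, then $Z$ is an iterated extension of objects of $\add T[-i]$ with $i\geq0$.
\item The relation $\geq$ is a partial order on $\silt\TT$, and its covering relations are the irreducible left mutations.
\item If $T\geq U$ in $\silt\TT$ and only finitely many elements lie between them, then $U$ is left-connected to $T$.
\end{enumerate}
\end{proposition}

We call $n:=|T|$ the \emph{rank} of $\TT$. Put $\TT_{\leq T}:=\{Z\mid T\geq Z\}$,
and let $\pr T$ be the category of cones of morphisms in $\add T$.
The following consequences of (2) will be used without comment.
If $X\geq T\geq Z$, then $X\geq Z$. Moreover
\[\add T=\{Z\mid T\geq Z\geq T\},\qquad \pr T=\{Z\mid T\geq Z\geq T[1]\}.\]
In particular, if $T\geq P\geq U$ in $\silt\TT$, then each common summand of $T$ and $U$ is a summand of $P$.

\begin{lemma}\label{complements}
Two elements of $\silt\TT$ with a common summand $V$ such that $|V|=n-1$ lie in the same component.
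\end{lemma}
\begin{proof}
By silting reduction \cite[Section 3]{IY}, the elements having $V$ as a summand form a poset isomorphic to $\silt(\TT/\thick V)$.
This quotient is Krull--Schmidt with an indecomposable silting object,
so the poset is isomorphic to $\mathbb{Z}$ by \cite[Theorem 2.26]{AI}.
By the remark above, its covering relations are covering relations in $\silt\TT$.
\end{proof}

For the rest of this section we fix $T\in\silt\TT$ and put
\[\Lambda:=\End(T),\qquad H:=\Hom(T,-):\TT\to\mod\Lambda.\]
By Keller's theorem \cite{K}, we may identify $\TT$ with the perfect derived category of a non-positive dg algebra $\Gamma$,
in such a way that $T=\Gamma$.
Since $H^0\Gamma=\Lambda$, each $\Lambda$-module $Y$ is an object of the derived category of $\Gamma$.
So $\Hom(Z,Y[i])$ makes sense for $Z\in\TT$, and we write $Z\perp Y$ if it vanishes for all $i$.
If $T\geq Z$, it vanishes for $i<0$, and $\Hom(Z,Y)=\Hom_\Lambda(HZ,Y)$.
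If $Z$ is the cone of a morphism $T_1\to T_0$ in $\add T$, it vanishes for $i\neq0,1$, and there is an exact sequence
\[0\to\Hom(Z,Y)\to\Hom_\Lambda(HT_0,Y)\to\Hom_\Lambda(HT_1,Y)\to\Hom(Z,Y[1])\to0.\]
Consequently
\begin{equation}\label{E}
\Hom(Z,Z'[1])\simeq\Hom(Z,(HZ')[1])\quad\text{for }Z\in\pr T,\ Z'\in\TT_{\leq T}.
\end{equation}
Sending $Z$ to $HT_1\to HT_0$ identifies the presilting objects in $\pr T$
with the two-term presilting complexes over $\Lambda$, compatibly with summands and with $\geq$ (see \cite{IJY}).

An element $\theta$ of $K_0(\TT)\otimes\mathbb{R}$ defines an additive function on $\mod\Lambda$,
by $[P](Y)=\dim\Hom(P,Y)$ for $P\in\add T$. Thus $[T](Y)=\dim Y$. Put
\begin{align*}
\tT_\theta&:=\{Y\mid\theta(Y')>0\text{ for all non-zero factor modules $Y'$ of }Y\},\\
\oT_\theta&:=\{Y\mid\theta(Y')\geq0\text{ for all factor modules $Y'$ of }Y\},\\
\oF_\theta&:=\{Y\mid\theta(Y')\leq0\text{ for all submodules $Y'$ of }Y\},
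\end{align*}
and $\tW_\theta:=\oT_\theta\cap\oF_\theta$.
These are two torsion classes, a torsion-free class and a wide subcategory.
A module $Q\neq0$ is \emph{$\theta$-stable} if $\theta(Q)=0$ and $\theta$ is negative on its non-zero proper submodules.
Such modules are the simple objects of $\tW_\theta$, so they are pairwise Hom-orthogonal bricks.
To a module $Y$ we attach the rational polyhedral cones
\[\Delta_Y:=\{\theta\mid Y\in\oF_\theta\},\qquad
\Theta_Y:=\{\theta\mid Y\in\tW_\theta\}=\{\theta\in\Delta_Y\mid\theta(Y)=0\}.\]

\begin{proposition}\label{known}
Let $Z\in\pr T$ be presilting and $\theta:=[Z]$.
\begin{enumerate}[{\rm (1)}]
\item {\rm\cite{AIR}} The map $U\mapsto\Fac HU$ is an isomorphism of posets
from $\silt\TT\cap\pr T$ to the functorially finite torsion classes in $\mod\Lambda$.
If $|Z|=n-1$, exactly two such $U$ satisfy $Z\in\add U$.
Moreover $Z$ is the cone of a morphism between objects of $\add T$ without common summands.
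\item {\rm(\cite{AIR,BST,Y}, \cite[Proposition 3.11]{As1})} We have
\[\tT_\theta=\Fac HZ,\quad\oT_\theta=\{Y\mid\Hom(Z,Y[1])=0\},\quad\oF_\theta=\{Y\mid\Hom(Z,Y)=0\}.\]
In particular $\tW_\theta=\{Y\mid Z\perp Y\}$.
The classes $\tT_\theta$ and $\oT_\theta$ are functorially finite, and equal if $Z$ is silting.
The silting object $B(Z)$ corresponding to $\oT_\theta$, the \emph{Bongartz completion}, satisfies $Z\in\add B(Z)$.
\item {\rm(\cite{J}, \cite[Theorem 4.12]{DIRRT})}
The functor $\Hom(B(Z),-)$ gives an equivalence $\tW_\theta\simeq\mod(\End(B(Z))/[Z])$,
where $[Z]$ is the ideal of morphisms factoring through $\add Z$.
The torsion classes between $\tT_\theta$ and $\oT_\theta$ are in bijection with the torsion classes of $\tW_\theta$.
\item {\rm\cite[Theorem 3.1]{DIJ}} If $\UU\subsetneq\UU'$ are torsion classes and $\UU$ is functorially finite,
then there is a functorially finite torsion class $\UU''$ with $\UU\subsetneq\UU''\subseteq\UU'$.
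\item {\rm(\cite[Theorem 1.3]{AsI}, \cite{F})} If $\eta\in\Theta_Y$ is rational,
then there is an object $Z'\in\pr T$ with $Z'\perp Y$ whose class is a positive multiple of $\eta$.
\end{enumerate}
\end{proposition}

An algebra is \emph{$\tau$-tilting finite} if it has finitely many basic two-term silting complexes.
By \cite{DIJ}, this is equivalent to having finitely many bricks, and to having finitely many torsion classes;
all torsion classes are then functorially finite.
The property passes to factor algebras and to opposite algebras, and local algebras have it.

\subsection{Rigid classes}

A rational element $\theta$ is \emph{rigid} if a positive multiple of it is the class of a presilting object in $\pr T$.
If $\theta$ is rigid and integral, then it is itself such a class, by Proposition \ref{basic}(1).
The algebra $\Lambda$ is \emph{$E$-finite} if all integral elements are rigid.
Demonet's conjecture asserts that $E$-finite algebras are $\tau$-tilting finite.

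The next lemma is the familiar statement that rigid presentations are general (cf.\ \cite{DF}).

\begin{lemma}\label{generic}
Let $Z,Z'\in\pr T$ have the same class, and let $Z'$ be presilting.
Then $\dim G(Z')\leq\dim G(Z)$ for every $k$-linear cohomological functor $G$ from $\TT$ or $\TT^{\rm op}$ to $\mod k$.
If $Z$ is presilting too, then $Z\simeq Z'$.
\end{lemma}
\begin{proof}
After adding identity morphisms, $Z$ and $Z'$ are the cones of two elements $f,f'$ of the same space $\Hom(T_1,T_0)$.
The group $\operatorname{Aut}T_1\times\operatorname{Aut}T_0$ acts on it.
The differential of the orbit map of $f'$ has cokernel $\Hom(Z',Z'[1])=0$, so this orbit is open and dense.
This gives the last assertion.
By the long exact sequence, $\dim G(\operatorname{cone}f)$ is the sum of the dimensions of a kernel and a cokernel
of maps depending linearly on $f$. Hence it is minimal on the dense orbit.
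\end{proof}

For $U,W\in\pr T$ put $e(U,W):=\dim\Hom(U,W[1])+\dim\Hom(W,U[1])$.
This number controls a Euclidean algorithm.

\begin{lemma}\label{plane}
Let $U,W\in\pr T$ be presilting, and suppose that $a[U]+b[W]$ is rigid
for all integers $a,b\geq0$ with $a+b\leq2^{e(U,W)}$.
Then there are presilting objects $U=Z_0,Z_1,\dots,Z_m=W$ in $\pr T$
and pairs of non-negative integers $(1,0)=(a_0,b_0),\dots,(a_m,b_m)=(0,1)$ such that
\[[Z_i]=a_i[U]+b_i[W],\qquad a_ib_{i+1}-a_{i+1}b_i=1,\qquad Z_i\oplus Z_{i+1}\text{ is presilting.}\]
\end{lemma}
\begin{proof}
We use induction on $e:=e(U,W)$. If $e=0$, take $m=1$.
Otherwise we may assume by symmetry that there is a triangle $W\to Z\to U\to W[1]$ whose last morphism is non-zero.
Then $Z\in\pr T$. In the exact sequences
\begin{gather*}
\End(U)\to\Hom(U,W[1])\to\Hom(U,Z[1])\to0,\\
\End(W)\to\Hom(U,W[1])\to\Hom(Z,W[1])\to0,
\end{gather*}
the first maps are non-zero. Also $\Hom(Z,U[1])$ and $\Hom(W,Z[1])$ both embed in $\Hom(W,U[1])$.
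Hence $e(U,Z)<e$ and $e(Z,W)<e$.
By Lemma \ref{generic}, the same inequalities hold for the presilting object $Z'$ of class $[U]+[W]$.
Apply the induction hypothesis to $(U,Z')$ and to $(Z',W)$, and concatenate the two sequences.
\end{proof}

\begin{lemma}\label{dimension}
Let $\Phi$ be a rational polyhedral cone of dimension $d$ whose rational points are all rigid.
Then some presilting $Z\in\pr T$ satisfies $[Z]\in\Phi$ and $|Z|\geq d$.
\end{lemma}
\begin{proof}
Choose $Z$ with $[Z]\in\Phi$ and $|Z|$ maximal.
If $|Z|<d$, there is a presilting $W\in\pr T$ whose class lies in $\Phi$ but not in the span of the summands of $Z$.
Lemma \ref{plane} gives a presilting object $Z\oplus Z_1$ with $[Z_1]=a_1[Z]+[W]$.
Its class lies in $\Phi$ and $Z_1\notin\add Z$, a contradiction.
\end{proof}

Mousavand and Paquette \cite{MP2} proved that an algebra which is not $E$-finite has infinitely many bricks of one dimension.
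We include a short proof of the version that we use.

\begin{lemma}\label{family}
If $\Lambda$ is not $E$-finite, then it has infinitely many pairwise Hom-orthogonal bricks of the same dimension.
\end{lemma}
\begin{proof}
Let $\theta=[P_0]-[P_1]$ be non-rigid, with $P_0,P_1\in\proj\Lambda$, and put $R:=\Hom_\Lambda(P_1,P_0)$.
Let $\nu$ be the Nakayama functor and $f\in R$.
The space of self-extensions of the complex $f$ is non-zero and dual to $\Hom_\Lambda(\coker f,\ker\nu f)$.
So some module $N\neq0$ is both a factor module of $\coker f$ and a submodule of $\ker\nu f$.
Put $\mu:=\theta/\dim$.
If $\theta(N)\leq0$, let $S$ be a non-zero factor module of $N$ with $\mu(S)$ minimal.
If $\theta(N)>0$, let $S$ be a non-zero submodule of $N$ with $\mu(S)$ maximal.
In both cases choose $S$ of least dimension. Then $S$ is stable for $\theta-\mu(S)[T]$, and $\dim S\leq\dim P_0$.

Fix $S$ with $\theta(S)\leq0$.
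For a surjection $\pi:P_0\to S$, the equation $\pi f=0$ has codimension $\dim\Hom(P_1,S)$ in $R$.
So the variety of such pairs $(f,\pi)$ has dimension at most $\dim R+\theta(S)\leq\dim R$.
Since $\pi$ can be rescaled, its image in $R$ is not dense.
Dually, if $\theta(S)>0$, the pairs $(f,\iota)$ with $\iota:S\to\nu P_1$ injective and $(\nu f)\iota=0$
form a variety of dimension at most $\dim R-\theta(S)<\dim R$.
As $R$ is irreducible, infinitely many modules $S$ must occur.
Infinitely many of them share a dimension vector, and these are stable for one and the same element.
\end{proof}

\begin{corollary}\label{two}
If $n=2$, then $\Lambda$ is $\tau$-tilting finite if and only if it is $E$-finite.
\end{corollary}
\begin{proof}
One direction follows from Lemma \ref{family}.
For the other, write $T=X\oplus Y$ and apply Lemma \ref{plane} to $(X,Y)$, $(X[1],Y)$, $(X,Y[1])$ and $(X[1],Y[1])$.
We obtain finitely many presilting objects $Z_i\oplus Z_{i+1}$
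such that every integral element is the class of an object in one of the categories $\add(Z_i\oplus Z_{i+1})$.
By Lemma \ref{generic}, these categories contain all presilting objects of $\pr T$.
\end{proof}


\section{Silting transitivity from torsion classes}\label{transitivity}

We consider the following conditions on a component $\CC$ of $\silt\TT$.
\begin{enumerate}
\item[(C1)] For each $T\in\CC$, the algebra $\End(T)$ is $E$-finite.
\item[(C2)] For each $T\in\CC$ and each $\End(T)$-module $Y$, the torsion class ${}^\perp Y$ is functorially finite.
\end{enumerate}

\begin{theorem}\label{criterion}
If a component $\CC$ satisfies {\rm(C1)} and {\rm(C2)}, then $\CC=\silt\TT$ and $\TT$ is strongly silting-connected.
Moreover, every presilting object is partial silting, and any two elements of $\silt\TT$ have a meet.
\end{theorem}

The proof takes two steps. The first deals with two-term objects.

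\begin{lemma}\label{twoterm}
Let $\CC$ satisfy {\rm(C1)}. If $T\in\CC$ and $U\in\silt\TT\cap\pr T$, then $U$ is left-connected to $T$.
\end{lemma}
\begin{proof}
Let $V$ be the largest common summand of $T$ and $U$.
We use induction on $r:=n-|V|$, for all $T$ and $U$ simultaneously.
The case $r=0$ is trivial, and the case $r=1$ follows from Propositions \ref{known}(1) and \ref{basic}(3).

Let $r\geq2$. Choose $T'$ with $\add T'=\add T$
such that $[T']$ and $[U]$ are linearly independent modulo the span of the summands of $V$.
Apply Lemma \ref{plane} to $(T',U)$, and put $\theta_i:=[Z_i]$ and $B_i:=B(Z_i)$.
Then $B_0=T$ and $B_m=U$, and no $Z_i$ lies in $\add V$.
The equality $b_{i+1}\theta_i=[T']+b_i\theta_{i+1}$ shows that $\oT_{\theta_i}\supseteq\oT_{\theta_{i+1}}$.
Hence
\[T\geq B_i\geq B_{i+1}\geq U\geq T[1]\geq B_i[1].\]
So $B_{i+1}\in\pr B_i$, and $V$ is a summand of every $B_i$.
By Proposition \ref{known}(2),
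\[\oT_{\theta_i+\theta_{i+1}}=\oT_{\theta_i}\cap\oT_{\theta_{i+1}}=\oT_{\theta_{i+1}},\]
which means that $B_{i+1}=B(Z_i\oplus Z_{i+1})$.
Thus $V\oplus Z_i$ lies in $\add B_i\cap\add B_{i+1}$.
The induction hypothesis now shows, for $i=0,1,\dots$ in turn, that $B_{i+1}$ is left-connected to $B_i$ and lies in $\CC$.
\end{proof}

The second step cuts down $\TT_{\leq T}$ by an arbitrary vanishing condition.
We state it for functors, because in Section \ref{ranktwo} the condition will come from outside the category.

\begin{proposition}\label{cut}
Let $\CC$ satisfy {\rm(C1)} and {\rm(C2)}, and let $T\in\CC$.
Let $G:\TT^{\rm op}\to\mod k$ be a $k$-linear cohomological functor with $G(T[i])=0$ for $i\gg0$.
Then there is $T'\in\CC$, left-connected to $T$, such that
\[\TT_{\leq T'}=\{Z\in\TT_{\leq T}\mid G(Z[i])=0\text{ for all }i\geq0\}.\]
\end{proposition}
\begin{proof}
Choose $j\geq-1$ with $G(T[i])=0$ for $i>j$.
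Then $G(Z[i])=0$ for all $Z\in\TT_{\leq T}$ and $i>j$.
We use induction on $j$. If $j=-1$, take $T'=T$.

Let $j\geq0$, and consider the $\Lambda$-module $Y:=G(T[j])$, where $\Lambda=\End(T)$.
For $Z\in\TT_{\leq T}$, the triangles of Proposition \ref{basic}(2) give exact sequences
\[HT_1\to HT_0\to HZ\to0,\qquad0\to G(Z[j])\to G(T_0[j])\to G(T_1[j]).\]
Hence $G(Z[j])\simeq\Hom_\Lambda(HZ,Y)$.
By (C2) there is $U\in\silt\TT\cap\pr T$ with $\Fac HU={}^\perp Y$.
By \eqref{E} and Proposition \ref{known}(2),
\[\TT_{\leq U}=\{Z\in\TT_{\leq T}\mid HZ\in{}^\perp Y\}=\{Z\in\TT_{\leq T}\mid G(Z[j])=0\}.\]
In particular $G(U[i])=0$ for $i>j-1$.
Since $U$ is left-connected to $T$ by Lemma \ref{twoterm}, we conclude by applying the induction hypothesis to $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $T\in\CC$ and let $P$ be presilting.
Proposition \ref{cut} for $G=D\Hom(P,-[1])$ gives $T'$, left-connected to $T$, with
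\[\TT_{\leq T'}=\{Z\mid T\geq Z\text{ and }P\geq Z\}.\]
If $P\in\silt\TT$, then $T'$ is the meet of $T$ and $P$.
If $T\geq P$, then $T'\geq P\geq T'$, so $P\in\add T'$; and if moreover $P\in\silt\TT$, then $P=T'$.

In particular $T[1]\in\CC$. As the shift permutes the components, all shifts of $T$ lie in $\CC$.
Every presilting object $P$ satisfies $T[-i]\geq P$ for $i\gg0$, and all the assertions follow.
\end{proof}


\section{Bricks and walls in the $2$-finite case}\label{ranktwo}

\begin{definition}
A component $\CC$ of $\silt\TT$ is \emph{$2$-finite}
if $\End(U)$ is $\tau$-tilting finite for every summand $U$ of an element of $\CC$ with $|U|=2$.
\end{definition}

This section is devoted to the following result.

\begin{theorem}\label{induction}
A $2$-finite component $\CC$ satisfies {\rm(C1)} and {\rm(C2)}.
Moreover, for each $T\in\CC$ the algebra $\End(T)$ has only finitely many bricks of each dimension.
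\end{theorem}

We use induction on the rank $n$.
If $n\leq2$, then $\End(T)$ is $\tau$-tilting finite for $T\in\CC$, and the theorem follows from \cite{DIJ} and Lemma \ref{family}.
\emph{From now on $n\geq3$, the component $\CC$ is $2$-finite, and the theorem is known in smaller rank.}

We begin by showing that the hypothesis descends to thick subcategories.

\begin{lemma}\label{polygon}
Let $T\in\silt\TT$, and let $Z\in\pr T$ be presilting with $|Z|=n-2$ and $B(Z)\in\CC$.
Then there are only finitely many torsion classes between $\tT_{[Z]}$ and $\oT_{[Z]}$.
They are functorially finite, and the corresponding silting objects lie in $\CC$.
\end{lemma}
\begin{proof}
The algebra $\End(B(Z))/[Z]$ is a factor algebra of the endomorphism algebra of two summands of $B(Z)$,
so it is $\tau$-tilting finite.
Finiteness follows from Proposition \ref{known}(3), and functorial finiteness then follows from Proposition \ref{known}(4).
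The corresponding silting objects are left-connected to $B(Z)$ by Proposition \ref{basic}(4).
\end{proof}

\begin{lemma}\label{corner}
Let $V$ be a summand of an element of $\CC$ with $|V|=n-1$, and put $\SSS:=\thick V$.
\begin{enumerate}[{\rm (1)}]
\item $\silt\SSS$ is a single component, and it satisfies {\rm(C1)} and {\rm(C2)}.
\item Every basic presilting object $V'\in\SSS$ with $|V'|\geq n-1$ is silting in $\SSS$,
and every element of $\silt\TT$ having $V'$ as a summand lies in $\CC$.
\end{enumerate}
\end{lemma}
\begin{proof}
We claim that each element of the component of $V$ in $\silt\SSS$ is a summand of an element of $\CC$.
It suffices to treat one irreducible mutation $V'$ of $V$.
Since $2$-finiteness is unchanged on passing to $\TT^{\rm op}$, we may assume that it is a left mutation.
Let $V$ be a summand of $T\in\CC$, and let $Z$ be the common summand of $V$ and $V'$, so that $|Z|=n-2$.
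Then $V'\in\pr T$. Taking Bongartz completions with respect to $T$, we have $B(Z)=T$,
and the torsion class of $B(V')$ lies between $\tT_{[Z]}$ and $\oT_{[Z]}=\mod\End(T)$.
So $B(V')\in\CC$ by Lemma \ref{polygon}, which proves the claim.

It follows that the component of $V$ in $\silt\SSS$ is $2$-finite.
Since $\SSS$ has rank $n-1$, the induction hypothesis and Theorem \ref{criterion} give (1).
They also show that presilting objects of $\SSS$ are partial silting in $\SSS$, which gives the first half of (2).
The second half follows from the claim and Lemma \ref{complements}.
\end{proof}

For the rest of the section we fix $T\in\CC$ and use the notation of Section \ref{prelim} for $\Lambda=\End(T)$.

\begin{definition}
A brick $Q\in\mod\Lambda$ is \emph{reachable} if there is a summand $V$ of an element of $\CC$
such that $V\in\pr T$, $|V|=n-1$ and $V\perp Q$.
\end{definition}

Our aim is to show that every brick is reachable. We first identify the objects orthogonal to a reachable brick.

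\begin{lemma}\label{orthogonal}
Let $Q$ and $V$ be as in the definition. Then $\thick V=\{Z\in\TT\mid Z\perp Q\}$.
\end{lemma}
\begin{proof}
The inclusion $\subseteq$ is clear. Write $B:=B(V)=V\oplus W$.
As $Q\in\oT_{[V]}=\Fac HB$, the $\End(B)$-module $\Hom(B,Q)=\Hom(W,Q)$ is non-zero.
A non-zero element of its socle is a morphism $\varphi:W\to Q$ which vanishes on all radical morphisms $B\to W$.

Let $Z\perp Q$. After a shift we have $B\geq Z$.
Take the triangles $Z_{i+1}\to B_i\to Z_i\to Z_{i+1}[1]$ of Proposition \ref{basic}(2) with respect to $B$.
Since $\Hom(B[i],Q)=0$ for $i>0$, the sequence
\[0\to\Hom(Z,Q)\to\Hom(B_0,Q)\to\Hom(B_1,Q)\]
is exact, and $B_1\to B_0$ is radical.
If $W$ were a summand of $B_0$, then $\varphi$ would give a non-zero element of $\Hom(Z,Q)$.
So $B_0\in\add V$, and hence $Z_1\perp Q$.
Repeating the argument, we find that all $B_i$ lie in $\add V$. Thus $Z\in\thick V$.
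\end{proof}

The next proposition is the key step. It transports the results of Section \ref{transitivity}
from $\thick V$ to the wall $\Theta_Q$.

\begin{proposition}\label{wall}
Let $Q$ be a reachable brick.
\begin{enumerate}[{\rm (1)}]
\item Every rational point of $\Theta_Q$ is rigid.
\item Let $Y$ be a module such that $\Phi:=\Theta_Q\cap\Delta_Y$ has dimension $n-1$.
Then there is a functorially finite torsion class $\UU_\Phi\subseteq{}^\perp Y$
which contains $\tT_\theta$ for every rational $\theta\in\Phi$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $V$ as in the definition and put $\SSS:=\thick V$.
For any module $Y$, Lemma \ref{corner}(1) allows us to apply Proposition \ref{cut} in $\SSS$,
to the silting object $V[-1]$ and the functor $D\Hom(T,-[1])\oplus\Hom(-,Y)$.
Since $V[-1]\geq T$, the condition $T\geq Z$ implies $V[-1]\geq Z$.
It also implies $\Hom(Z[i],Y)=0$ for $i>0$.
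So we obtain $V_Y\in\silt\SSS$ with
\begin{equation}\label{VY}
\SSS_{\leq V_Y}=\{Z\in\SSS\mid T\geq Z\text{ and }\Hom(Z,Y)=0\}.
\end{equation}
In particular $T\geq V_Y$ and $\Hom(V_Y,Y)=0$. We write $V_0$ for this object when $Y=0$.

(1) Let $\theta\in\Theta_Q$ be rational.
By Proposition \ref{known}(5), a positive multiple of $\theta$ is the class of some $Z\in\pr T$ with $Z\perp Q$.
Then $Z\in\SSS$ by Lemma \ref{orthogonal}, and $V_0\geq Z$ by \eqref{VY}.
From $Z\geq T[1]\geq V_0[1]$ we get $Z\geq V_0[1]$. Hence $Z\in\pr V_0$.
By (C1) for $\SSS$, there is a presilting object $Z'\in\pr V_0$ with $[Z']=[Z]$ in $K_0(\SSS)$, and so in $K_0(\TT)$.
We have $T\geq Z'$ by \eqref{VY}.
Lemma \ref{generic}, applied in $\SSS$ to the functors $\Hom(-,T[i])$ with $i\geq2$, gives $Z'\geq T[1]$.
Thus $Z'\in\pr T$, and $\theta$ is rigid.

(2) Let $Z\in\pr T$ be any presilting object with $[Z]\in\Phi$.
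Then $Z\perp Q$ and $\Hom(Z,Y)=0$ by Proposition \ref{known}(2). Hence $Z\in\SSS$ and $V_Y\geq Z$.

By (1) and Lemma \ref{dimension}, there is such a $Z$ with $|Z|\geq n-1$. It is silting in $\SSS$ by Lemma \ref{corner}(2).
So $V_Y$ is an iterated extension of objects of $\add Z[-i]$ with $i\geq0$, and $Z\geq T[1]$ implies $V_Y\geq T[1]$.
Therefore $V_Y\in\pr T$, and $\UU_\Phi:=\Fac HV_Y$ is a functorially finite torsion class contained in ${}^\perp Y$.

Now let $\theta\in\Phi$ be rational. By (1), a positive multiple of $\theta$ is the class of a presilting $Z\in\pr T$.
Since $V_Y\geq Z$, there is a triangle $Z_1\to V'\to Z\to Z_1[1]$ in $\SSS$ with $V'\in\add V_Y$ and $V_Y\geq Z_1$.
Then $T\geq Z_1$ by \eqref{VY}, so $HV'\to HZ$ is surjective. Hence $\tT_\theta=\Fac HZ\subseteq\UU_\Phi$.
\end{proof}

\begin{lemma}\label{ff}
Let $Y=Y_1\oplus\dots\oplus Y_r$, and suppose that every brick which embeds in some $Y_i$ is reachable.
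Then ${}^\perp Y$ is functorially finite.
\end{lemma}
\begin{proof}
We may assume $Y\neq0$. The cone $\Delta_Y=\bigcap_i\Delta_{Y_i}$ has $-[T]$ in its interior and does not contain $[T]$.
Let $\Phi$ be a facet of $\Delta_Y$, and let $\theta$ lie in its relative interior.
Then $\theta$ vanishes on a non-zero submodule of some $Y_i$, and a minimal such submodule $Q$ is $\theta$-stable.
So $Q$ is a brick, and it is reachable by assumption.
The linear form $\eta\mapsto\eta(Q)$ is non-positive on $\Delta_Y$ and zero at $\theta$.
Hence $\Phi=\Theta_Q\cap\Delta_Y$, and Proposition \ref{wall}(2) provides a torsion class $\UU_\Phi$.

Let $\UU\subseteq{}^\perp Y$ be a functorially finite torsion class.
By Proposition \ref{known}(1) and (2), $\UU=\tT_\eta$ for an integral $\eta\in\Delta_Y$.
Take the largest $s\geq0$ such that $\theta:=\eta+s[T]$ lies in $\Delta_Y$.
Then $\theta$ is a rational point of some facet $\Phi$, and $\UU\subseteq\tT_\theta\subseteq\UU_\Phi$.
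Since there are finitely many facets, there is a maximal functorially finite torsion class inside ${}^\perp Y$.
It equals ${}^\perp Y$ by Proposition \ref{known}(4).
\end{proof}

We can now run the induction on the dimension of a brick.

\begin{proposition}\label{reachable}
Every brick $X\in\mod\Lambda$ is reachable.
\end{proposition}
\begin{proof}
A simple module is orthogonal to all indecomposable summands of $T$ but one, so it is reachable.
Assume that $X$ is not simple and that all bricks of smaller dimension are reachable.

(i) \emph{The cone $\Theta_X$ has dimension $n-1$ and is not a hyperplane.}
Choose non-zero proper submodules $Y_1,\dots,Y_r$ of $X$ which realize all dimension vectors of such submodules,
and let $Y$ be their direct sum.
By Lemma \ref{ff}, ${}^\perp Y=\Fac HU$ for some $U\in\silt\TT\cap\pr T$. Put $\eta:=[U]$.
As $X$ is a brick, it lies in ${}^\perp Y=\tT_\eta$, so $\eta(X)>0$.
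As $\Hom(U,Y)=0$, we have $\eta(Y_i)\leq0$ for all $i$.
Therefore $X$ is stable for
\[\theta:=\eta-\frac{\eta(X)}{\dim X}\,[T].\]
So $\Theta_X$ contains a neighborhood of $\theta$ in the hyperplane annihilating $X$, but it does not contain $-\theta$.

(ii) \emph{There is a basic presilting $Z\in\pr T$ with $|Z|=n-2$ such that $X$ is a non-simple object of $\tW_{[Z]}$.}
By (i), $\Theta_X$ has a facet $\Psi$, of dimension $n-2$.
A point $\theta'$ in its relative interior vanishes on a non-zero proper submodule of $X$.
Let $Q$ be a minimal such submodule.
As in the proof of Lemma \ref{ff}, $Q$ is a brick and $\Psi\subseteq\Theta_Q$.
Since $Q$ is reachable, all rational points of $\Psi$ are rigid by Proposition \ref{wall}(1).
Lemma \ref{dimension} gives a presilting $Z\in\pr T$ with $|Z|\geq n-2$, $Z\perp X$ and $Z\perp Q$, which we may take to be basic.
The dimension vectors of $X$ and $Q$ are linearly independent, because $\theta(X)=0\neq\theta(Q)$.
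Both are annihilated by the classes of the summands of $Z$, so $|Z|=n-2$.

(iii) \emph{The Bongartz completion $B:=B(Z)$ lies in $\CC$.}
Write $B=Z\oplus W_1\oplus W_2$, and let $S$ be a simple subobject of $X$ in $\tW_{[Z]}$.
It is a brick of smaller dimension, so it is reachable; let $V$ be as in the definition for $S$.
By Proposition \ref{known}(3), $\Hom(B,S)$ is a simple $\End(B)$-module, so we may assume that $\Hom(W_1,S)=0$.
Moreover $\Hom(B,S[1])=0$, since $S\in\oT_{[Z]}=\oT_{[B]}$.
Hence $Z\oplus W_1\perp S$, and $Z\oplus W_1\in\thick V$ by Lemma \ref{orthogonal}.
Now Lemma \ref{corner}(2) shows that $B\in\CC$.

(iv) \emph{The brick $X$ is reachable.}
Let $\UU$ be the smallest torsion class containing $HZ$ and $X$. Then $\tT_{[Z]}\subsetneq\UU\subseteq\oT_{[Z]}$.
By (iii), Lemma \ref{polygon} applies to $Z$.
So $\UU$ covers a torsion class $\UU'\supseteq\tT_{[Z]}$, and $\UU$ and $\UU'$ correspond to elements of $\CC\cap\pr T$.
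These differ by an irreducible mutation, so they have a common summand $V'$ with $|V'|=n-1$.
Since $X\in\UU$, we have $\Hom(V',X[1])=0$.

For each proper submodule $X'$ of $X$, both $HZ$ and $X$ lie in ${}^\perp X'$, and so $\UU\subseteq{}^\perp X'$.
Thus every non-zero morphism from a module in $\UU$ to $X$ is surjective.
But $X\notin\UU'$ by the minimality of $\UU$. Hence $\Hom(\UU',X)=0$, and in particular $\Hom(V',X)=0$.
This proves that $V'\perp X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{induction}]
Condition (C2) follows from Proposition \ref{reachable} and Lemma \ref{ff}.

Let $X$ be a brick, and choose a presilting $V\in\pr T$ with $|V|=n-1$ and $V\perp X$.
Any brick $X'$ with $\Theta_{X'}=\Theta_X$ lies in $\tW_{[V]}$.
By Proposition \ref{known}(3), this is the module category of a local algebra, so it has only one brick.
Thus $X$ is determined by $\Theta_X$, and hence by the set of dimension vectors of its submodules.
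For a given value of $\dim X$ there are finitely many such sets.
So $\Lambda$ has finitely many bricks of each dimension, and (C1) follows from Lemma \ref{family}.
\end{proof}


\section{Silting-connectedness and symmetric algebras}\label{applications}

Theorems \ref{main} and \ref{main2} are the case $\TT=\K^{\rm b}(\proj A)$ of the next statement.

\begin{theorem}\label{equivalence}
Under Assumption \ref{assumption}, the following are equivalent:
\begin{enumerate}[{\rm (1)}]
\item some component of $\silt\TT$ is $2$-finite;
\item $\End(U)$ is $\tau$-tilting finite for every presilting object $U$ with $|U|=2$;
\item for every $T\in\silt\TT$, the algebra $\End(T)$ has finitely many bricks of each dimension;
\item for no $T\in\silt\TT$ does $\End(T)$ have infinitely many pairwise Hom-orthogonal bricks of one dimension;
\item for every $T\in\silt\TT$, the algebra $\End(T)$ is $E$-finite;
\item $\thick U$ is strongly silting-connected for every presilting object $U$.
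\end{enumerate}
If they hold, then $\silt\TT$ is a lattice with a single component, and every presilting object is partial silting.
\end{theorem}
\begin{proof}
Assume (1). By Theorems \ref{induction} and \ref{criterion}, the $2$-finite component is all of $\silt\TT$,
the category $\TT$ is strongly silting-connected, presilting objects are partial silting, and meets exist.
Joins exist because $\TT^{\rm op}$ satisfies (1) as well.
This proves the last assertion, and also (1)$\Rightarrow$(2) and (1)$\Rightarrow$(3).

The implications (2)$\Rightarrow$(1) and (3)$\Rightarrow$(4) are trivial, and (4)$\Rightarrow$(5) is Lemma \ref{family}.

(5)$\Rightarrow$(1). Let $U$ be a summand of $T\in\silt\TT$ with $|U|=2$.
By the last part of Proposition \ref{known}(1), a presilting object of $\pr T$
whose class lies in the span of the summands of $U$ belongs to $\pr U$.
So $\End(U)$ is $E$-finite, and Corollary \ref{two} applies.

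(2)$\Rightarrow$(6). Condition (2) passes to $\thick U$, and we have seen that it implies strong silting-connectedness.

(6)$\Rightarrow$(2). Let $U$ be basic presilting with $|U|=2$.
Consider the graph of the basic silting objects of $\thick U$ lying in $\pr U$, with irreducible mutations as edges.
By Proposition \ref{known}(1), each vertex has two neighbors.
So at most two paths without repeated vertices lead from $U$ to $U[1]$.
By (6) every vertex lies on such a path, and the graph is finite.
\end{proof}

\begin{remark}
When these conditions fail, there is a finite witness in every component.
Indeed, by Lemma \ref{plane} and the proof of Corollary \ref{two},
some element of the component has indecomposable summands $X\not\simeq Y$ with the following property:
for some $a,b$ with $a+b\leq2^{\dim\Hom(X,Y)}$, no morphism $X^a\to Y^b$ has a presilting cone.
\end{remark}

Over a symmetric algebra, presilting complexes are pretilting and silting complexes are tilting \cite[Example 2.8]{AI}.
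So Theorem \ref{equivalence} takes the following form.

\begin{corollary}\label{symmetric}
For a symmetric algebra $A$, the following are equivalent:
\begin{enumerate}[{\rm (1)}]
\item $eBe$ is $\tau$-tilting finite whenever $B$ is the endomorphism algebra of an iterated irreducible mutation of $A$
and $e$ is a sum of two orthogonal primitive idempotents of $B$;
\item no algebra derived equivalent to $A$ has infinitely many bricks of one dimension.
\end{enumerate}
In this case $A$ is strongly tilting-connected, its basic tilting complexes form a lattice,
and each of its pretilting complexes is partial tilting.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{main3}]
We check condition (4) of Theorem \ref{equivalence}.
Suppose that an algebra $B$ derived equivalent to $A$ has infinitely many pairwise Hom-orthogonal bricks $Y_i$ of one dimension.
Discarding finitely many, we may assume that none is projective.
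Then $\underline{\End}_B(Y_i)=k$ and $\underline{\Hom}_B(Y_i,Y_j)=0$ for $i\neq j$.
By \cite[Section 5]{R}, $B$ is symmetric,
and tensoring with a finite dimensional bimodule $M$ induces an equivalence of the stable module categories of $B$ and $A$.
The modules $Y_i\otimes_BM$ have bounded dimension, contrary to the hypothesis.
\end{proof}

A representation-finite algebra has only finitely many modules of bounded dimension.
So we recover \cite[Theorem 5.2]{A1} and \cite[Theorem 3.6]{AH} in the symmetric case.
We end with three illustrations of the scope of the criterion.

\begin{example}
(1) Suppose that $\dim\Hom(X,Y)\leq1$ for all non-isomorphic indecomposable summands $X,Y$
of each iterated irreducible mutation of an algebra $A$.
A morphism $X^a\to Y^b$ is then a scalar matrix times a fixed morphism, and it can be diagonalized.
So $\End(X\oplus Y)$ is $\tau$-tilting finite, whatever the local algebras $\End(X)$ and $\End(Y)$ are,
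and Theorem \ref{main} applies.

(2) It is not enough to test the algebra $A$ itself.
Take the algebra with a loop $x$ at the vertex $1$, an arrow $y:1\to2$ and relations $x^2=xy=0$,
and let $A$ be its trivial extension.
Then $A$ is $\tau$-tilting finite, but it is derived equivalent to an algebra
with a multiple arrow between its two vertices \cite[Section 3]{A2}.
By Corollary \ref{symmetric}, $A$ is not $2$-finite.

(3) Outside the $2$-finite case, Question \ref{Q1} can go either way.
The Kronecker algebra is silting-connected, though not strongly \cite[Example 3.4]{A1},
whereas its trivial extension is not tilting-connected \cite{A2}.
\end{example}


\begin{thebibliography}{DIRRT}

\bibitem[AH]{AH} H. Abe, M. Hoshino, \emph{On derived equivalences for selfinjective algebras}, Comm. Algebra 34 (2006), 4441--4452.

\bibitem[AIR]{AIR} T. Adachi, O. Iyama, I. Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014), 415--452.

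\bibitem[A1]{A1} T. Aihara, \emph{Tilting-connected symmetric algebras}, Algebr. Represent. Theory 16 (2013), 873--894.

\bibitem[A2]{A2} T. Aihara, \emph{Examples of tilting-discrete symmetric algebras}, arXiv:2511.06695.

\bibitem[AI]{AI} T. Aihara, O. Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. 85 (2012), 633--668.

\bibitem[AM]{AM} T. Aihara, Y. Mizuno, \emph{Classifying tilting complexes over preprojective algebras of Dynkin type}, Algebra Number Theory 11 (2017), 1287--1315.

\bibitem[As1]{As1} S. Asai, \emph{The wall-chamber structures of the real Grothendieck groups}, Adv. Math. 381 (2021), 107615.

\bibitem[As2]{As2} S. Asai, \emph{Bicompact torsion classes and conjectures on brick infinite algebras}, arXiv:2604.04505.

\bibitem[AsI]{AsI} S. Asai, O. Iyama, \emph{Semistable torsion classes and canonical decompositions in Grothendieck groups}, Proc. Lond. Math. Soc. 129 (2024); arXiv:2112.14908.

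\bibitem[BST]{BST} T. Br\"ustle, D. Smith, H. Treffinger, \emph{Wall and chamber structure for finite-dimensional algebras}, Adv. Math. 354 (2019), 106746.

\bibitem[CT]{CT} W. Chang, Q. Tang, \emph{Tilting completion and full-rank self-orthogonal modules}, arXiv:2608.20722.

\bibitem[DIJ]{DIJ} L. Demonet, O. Iyama, G. Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. (2019), 852--892.

\bibitem[DIRRT]{DIRRT} L. Demonet, O. Iyama, N. Reading, I. Reiten, H. Thomas, \emph{Lattice theory of torsion classes: beyond $\tau$-tilting theory}, Trans. Amer. Math. Soc. Ser. B 10 (2023), 542--612.

\bibitem[DF]{DF} H. Derksen, J. Fei, \emph{General presentations of algebras}, Adv. Math. 278 (2015), 210--237.

\bibitem[F]{F} J. Fei, \emph{Tropical $F$-polynomials \& general presentations}, J. Lond. Math. Soc. 107 (2023), 2079--2120.

\bibitem[FZ]{FZ} S. Fomin, A. Zelevinsky, \emph{Cluster algebras II: finite type classification}, Invent. Math. 154 (2003), 63--121.

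\bibitem[HW]{HW} W. Hara, M. Wemyss, \emph{Spherical objects in dimensions two and three}, arXiv:2205.11552.

\bibitem[IJY]{IJY} O. Iyama, P. J{\o}rgensen, D. Yang, \emph{Intermediate co-$t$-structures, two-term silting objects, $\tau$-tilting modules, and torsion classes}, Algebra Number Theory 8 (2014), 2413--2431.

\bibitem[IY]{IY} O. Iyama, D. Yang, \emph{Silting reduction and Calabi--Yau reduction of triangulated categories}, Trans. Amer. Math. Soc. 370 (2018), 7861--7898.

\bibitem[J]{J} G. Jasso, \emph{Reduction of $\tau$-tilting modules and torsion pairs}, Int. Math. Res. Not. (2015), 7190--7237.

\bibitem[JSW]{JSW} H. Jin, S. Schroll, Z. Wang, \emph{A complete derived invariant and silting theory for graded gentle algebras}, arXiv:2303.17474.

\bibitem[K]{K} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994), 63--102.

\bibitem[LZ]{LZ} Y.-Z. Liu, Y. Zhou, \emph{A negative answer to Complement Question for presilting complexes}, arXiv:2302.12502.

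\bibitem[MP1]{MP1} K. Mousavand, C. Paquette, \emph{On the bricks (Schur representations) of finite dimensional algebras}, arXiv:2508.11789.

\bibitem[MP2]{MP2} K. Mousavand, C. Paquette, \emph{A proof of the second brick-Brauer--Thrall conjecture for $E$-infinite algebras}, arXiv:2609.31417.

\bibitem[R]{R} J. Rickard, \emph{Derived equivalences as derived functors}, J. Lond. Math. Soc. 43 (1991), 37--48.

\bibitem[Y]{Y} T. Yurikusa, \emph{Wide subcategories are semistable}, Doc. Math. 23 (2018), 35--47.

\end{thebibliography}

\end{document}
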